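\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hth}{\mathbb{H}^3}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\bdy}{\partial}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Infinitely many geometric triangulations]{Infinitely many geometric triangulations\\ without passing to a cover}
\author{Claude}
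\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite-volume hyperbolic $3$--manifold with at least two cusps has infinitely many geometric ideal triangulations. This settles a conjecture of Futer, Hamilton, and Hoffman for all such manifolds. If one of the cusps is a torus, the triangulations include an infinite trivalent tree of Pachner moves, and their number grows at least exponentially with the number of tetrahedra. We also prove the conjecture for orientable one-cusped manifolds that contain an embedded totally geodesic thrice-punctured sphere. The general one-cusped case remains open. The main tool is an extension of Ge's dimension count for height functions to convex cells with infinitely many vertices.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, a \emph{cusped hyperbolic $3$--manifold} is connected, complete, noncompact, and of finite volume. It need not be orientable. A \emph{geometric ideal triangulation} of such a manifold $M$ cuts it, with its complete metric, into finitely many convex ideal tetrahedra of positive volume that meet face to face. Such a triangulation encodes the hyperbolic structure by finitely many cross-ratios. We are interested in how many of them a given manifold has.

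\begin{conj}[Futer--Hamilton--Hoffman {\cite[Conjecture 1.1(2)]{FHH}}]\label{Conj:Main}
A cusped hyperbolic $3$--manifold has infinitely many geometric ideal triangulations.
\end{conj}

When this was proposed, even the existence of one geometric triangulation was open. Epstein and Penner \cite{EP} had decomposed every cusped manifold into convex ideal polyhedra, and Luo, Schleimer, and Tillmann \cite{LST} had subdivided these polyhedra compatibly in a finite cover. In September 2026, Ge \cite{Ge} solved the existence problem by showing that the subdivision can be carried out in $M$ itself.

Ge's method adds no vertices to the polyhedra, so a given decomposition yields only finitely many triangulations. Nor can one simply start from a given triangulation and apply local moves: Benway \cite{Benway} found infinitely many geometric triangulations that admit no geometric $2$--$3$ or $3$--$2$ move. To our knowledge, Conjecture~\ref{Conj:Main} has been proved in two settings. Dadd and Duan \cite{DD} proved it for the figure--$8$ knot complement. Futer, Hamilton, and Hoffman \cite[Theorem 1.2]{FHH} used separability to build, for every $M$, a finite cover $\widehat M$ such that the conjecture holds for $\widehat M$ and for all long Dehn fillings of one of its cusps. Our main result makes the cover unnecessary as soon as there is a second cusp.

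\begin{thm}\label{Thm:Main}
Every hyperbolic $3$--manifold of finite volume with at least two cusps has infinitely many geometric ideal triangulations.
\end{thm}

In particular, the conjecture holds for every hyperbolic link with two or more components. The cover in \cite[Theorem 1.2]{FHH} may be replaced by any finite cover with at least three cusps to which the given cusp lifts, and the long fillings by all hyperbolic fillings. If $M$ is orientable, the conjecture holds for every finite regular cover with non-abelian deck group, since such a cover cannot have just one cusp.

For torus cusps we obtain more structure. Following \cite{FHH}, we say that a geometric triangulation has a \emph{drilled ananas} at a torus cusp $A$ if exactly two tetrahedra enter $A$, each at a single ideal vertex. The \emph{geometric Pachner graph} of $M$ has a vertex for each geometric triangulation and an edge for each $2$--$3$ move between two of them.

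\begin{thm}\label{Thm:Tree}
Let $M$ have at least two cusps, and let $A$ be any torus cusp of $M$. Then some geometric triangulation of $M$ has a drilled ananas at $A$. Consequently:
\begin{enumerate}
\item there is an integer $n_0$ such that, for every $n \geq 0$, the manifold $M$ has at least $2^n$ geometric triangulations with exactly $n_0+n$ tetrahedra;
\item the geometric Pachner graph of $M$ has a subgraph homeomorphic to the infinite trivalent tree.
\end{enumerate}
\end{thm}

Conclusion (2) was obtained in \cite[Theorem 1.3]{FHH} for a finite cover, assuming a non-rectangular cusp. Here there is no condition on the cusp shape.

A one-cusped manifold never contains a drilled ananas. The method still applies if the cusp can be cut into pieces that play the role of separate cusps.

\begin{thm}\label{Thm:Pants}
Let $M$ be an orientable cusped hyperbolic $3$--manifold containing an embedded totally geodesic thrice-punctured sphere. Then $M$ has infinitely many geometric ideal triangulations.
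\end{thm}

One-cusped examples are easy to find. Take a two-component hyperbolic link in which one component bounds a disk punctured twice by the other. By Adams \cite{Adams}, this disk is isotopic to a totally geodesic thrice-punctured sphere. Cut along it, and reglue by an orientation-preserving isometry of the sphere that exchanges the boundary of the disk with one of the two punctures. The result is hyperbolic, and the two cusps have merged into one.

We do not prove Conjecture~\ref{Conj:Main} for all one-cusped manifolds. Remark~\ref{Rem:OneCusp} explains where the argument stops.

\subsection{Proof strategy}
Gu\'eritaud and Schleimer \cite[Section 4.1]{GS} observed that when one cusp $A$ is made very small, the Epstein--Penner cells entering $A$ become pyramids over a periodic Delaunay tiling of the plane. Their union is convex, and we call it a \emph{cap}. If there is a unique shortest path from $A$ to the other cusps, the cap is a drilled ananas, which can be retriangulated in infinitely many ways \cite[Section 3]{FHH}. In general the cap has several orbits of vertices and its bases are not triangles. Retriangulating it then subdivides these bases, and the rest of the manifold has to follow.

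Section~\ref{Sec:Heights} recalls Ge's argument: height functions on the polyhedra have more degrees of freedom than there are matching conditions across faces. In Section~\ref{Sec:Caps} we run this count with the whole cap as a single cell. Heights on the cap are allowed to be a periodic function plus a quadratic form. The key result, Proposition~\ref{Prop:AllForms}, says that for a suitably minimal cap, \emph{every} invariant quadratic form extends to a compatible system of heights on $M$.

We then let the form degenerate. For a torus cusp, Section~\ref{Sec:Torus} degenerates it in an irrational direction and reaches a drilled ananas. For a Klein bottle cusp, the degeneration cuts the cap into strips. Section~\ref{Sec:Strips} uses a second count to show that one of these strips can be sheared indefinitely, a mechanism of the kind found by Dadd and Duan \cite{DD}. Finally, Section~\ref{Sec:Pants} produces such strips from a thrice-punctured sphere.

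\section{Heights and polyhedral decompositions}\label{Sec:Heights}

This section sets up notation and recalls the theorems of Epstein--Penner and Ge. Write $M = \Hth/\Gamma$. We use the hyperboloid model, so that $\Gamma$ acts linearly on $\R^{3,1}$ and points of $\bdy\Hth$ are rays in the future light cone. We fix an auxiliary Euclidean norm $\|\cdot\|$ on $\R^{3,1}$.

\begin{define}
An \emph{ideal polyhedron} is the convex hull of a finite subset of $\bdy\Hth$ that does not lie on a circle. A \emph{decomposition} of $M$ is a $\Gamma$--invariant, locally finite, face-to-face tiling of $\Hth$ by ideal polyhedra, with finitely many orbits of tiles and with all vertices at parabolic fixed points. It is a \emph{geometric triangulation} if all tiles are tetrahedra.
\end{define}

A refinement of a decomposition cannot have new vertices in any tile, so each decomposition has only finitely many refinements. Since $\Gamma$ is discrete and torsion-free, tiles and their $2$--dimensional faces have trivial stabilizers.

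We count triangulations as tilings. By Mostow--Prasad rigidity, combinatorially isomorphic geometric triangulations differ by an element of the finite group $\operatorname{Isom}(M)$. Counting up to isomorphism therefore changes our bounds by at most a constant factor.

\begin{define}
Let $X \subset \bdy\Hth$. A \emph{height function} on $X$ is a real function $h$ on the union of the corresponding rays that is homogeneous of degree one. If $\ell$ is a linear functional on $\R^{3,1}$ with $\ell \leq h$ on these rays, the points of $X$ where $\ell = h$ form a \emph{contact set}. The convex hull of a contact set is a \emph{cell} of $h$.

For an ideal polyhedron or polygon $P$, let $\HH(P)$ be the space of height functions on its vertices, modulo linear functionals. If $P$ has $v$ vertices, then $\dim \HH(P)$ is $v-4$ for a polyhedron and $v-3$ for a polygon.
\end{define}

The cells of $h$ do not change when a linear functional is added to $h$. When $X$ is finite they form a regular subdivision of $\conv X$, and a nonzero class in $\HH(P)$ subdivides $P$ properly; see \cite[Chapter 2]{DRS}. Two standard facts hold for infinite $X$ as well.

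First, two cells meet in a common face. Indeed, if they come from $\ell$ and $\ell'$, then $\ell-\ell'$ is non-negative on the first, non-positive on the second, and vanishes at a vertex of either only if that vertex is common to both. Second, a cell meets a face $F$ of $\conv X$ in a cell of the restriction of $h$ to the vertices of $F$. So if the cells tile $\conv X$, the induced tiling of $F$ depends only on this restriction, modulo linear functionals.

The next lemma is how we check that cells cover.

\begin{lem}\label{Lem:Cover}
Let $h$ be a height function on $X$ that is bounded below by a linear functional. On the convex cone $K$ generated by the rays of $X$, set
\[
\Phi(\xi) = \inf \Big\{ \sum h(v_i) \ :\ \xi = \sum v_i \Big\},
\]
where the sums are finite and the $v_i$ lie on rays of $X$. For $\xi$ in the interior of $K$, there is a linear functional $\ell \leq \Phi$ with $\ell(\xi) = \Phi(\xi)$. Suppose that, for some $\delta>0$, we have $h - \ell \geq \delta\|\cdot\|$ on all but finitely many rays of $X$. Then the contact set of $\ell$ is finite, and the cone it generates contains $\xi$.
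\end{lem}

\begin{proof}
The function $\Phi$ is finite, convex, and homogeneous, so it has a supporting functional $\ell$ at $\xi$. On the rays of $X$ we have $\ell \leq \Phi \leq h$. The hypothesis makes the contact set finite. After decreasing $\delta$, it holds on every other ray. If $\xi = \sum v_i$ and $\sum h(v_i) < \ell(\xi)+\eta$, then the terms outside the contact set have total norm less than $\eta/\delta$. Let $\eta \to 0$, and note that a finitely generated cone is closed.
\end{proof}

In this language, the convex hull construction reads as follows. The vectors on which $h=-1$ represent the chosen horoballs.

\begin{thm}[Epstein--Penner \cite{EP}]\label{Thm:EP}
If $h$ is a negative $\Gamma$--invariant height function on the set of all parabolic fixed points, then its cells form a decomposition of $M$. \qed
\end{thm}

For an ideal polyhedron $P$ with $f$ faces, Euler's formula gives
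\begin{equation}\label{Eqn:Excess}
e(P) := \dim \HH(P) - \frac12 \sum_{F \text{ a face of } P} \dim \HH(F) = \frac{f-4}{2}.
\end{equation}
Thus $e(P) \geq 0$, with equality only for tetrahedra. This is the basis of Ge's theorem. We include his proof, since it is the model for our later counts.

\begin{thm}[Ge \cite{Ge}]\label{Thm:Ge}
Every decomposition of $M$ can be refined to a geometric triangulation.
\end{thm}

\begin{proof}
Pass to a refinement that has no proper refinement. Consider choices of a class in $\HH(P)$ for each orbit of tiles $P$, such that the two classes induced on every $2$--cell $F$ agree. Each orbit of $2$--cells imposes $\dim \HH(F)$ linear conditions and occurs twice among the faces of the representative tiles. By \eqref{Eqn:Excess}, the solutions form a space of dimension at least $\sum e(P)$. A nonzero solution would give a proper refinement, so $e(P)=0$ for all $P$.
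\end{proof}

\section{Caps}\label{Sec:Caps}

Place a parabolic fixed point at $\infty$ in the upper half-space model, and let $G<\Gamma$ be its stabilizer. Then $G$ acts freely and cocompactly on $\C$ by Euclidean isometries. Identify $\R^{3,1}$ with $\R\times\C\times\R$ so that $z\in\C$ is represented by $(1,z,|z|^2)$ and $\infty$ by $(0,0,1)$. The group $G$ permutes these representatives. A linear functional takes the values $c|z|^2 + (\text{affine function of } z)$ on $\C$, and the value $c$ at $\infty$.

We regard a function $g$ on a set $S\subset\C$ as a height function on $S\cup\{\infty\}$, with value $0$ at $\infty$. A \emph{planar contact set} of $g$ is the set where $g$ agrees with an affine function lying below it. The contact sets of the height function $g$ are then
\begin{itemize}
\item the planar contact sets of $g$, with $\infty$ added;
\item the planar contact sets of $g+a|z|^2$, for $a>0$.
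\end{itemize}
For $g=|z|^2$, the planar contact sets are the vertex sets of the Delaunay cells of $S$.

\begin{define}\label{Def:Cap}
A \emph{cap} is a pair $(S,H)$, where $H<G$ and $S\subset\C$ is a non-empty union of finitely many $H$--orbits of parabolic fixed points, of one of two types:
\begin{itemize}
\item a \emph{planar cap} has $H=G$;
\item a \emph{strip} has $H=\langle\mu\rangle$ for a translation $\mu$, and $S$ does not lie on one line.
\end{itemize}
The convex set $Y(S) = \conv(S\cup\{\infty\}) \subset \Hth$ is tiled by the ideal pyramids with apex $\infty$ over the Delaunay polygons of $S$. The faces of $Y(S)$ are the \emph{bases} of these pyramids and, in the case of a strip, two vertical \emph{walls}.

A decomposition \emph{contains} the cap if all these pyramids are tiles, and every element of $\Gamma$ that takes one of them to another lies in $H$.
\end{define}

Moving a family of heights along a line is a familiar way to generate flips \cite{ES}. The next lemma is a periodic version, in which the regions swept out become ideal polyhedra. We write $q(\cdot,\cdot)$ for the bilinear form of a quadratic form $q$ on $\C=\R^2$.

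\begin{lem}\label{Lem:Sweep}
Let $(S,H)$ be a cap, and let $g=q+u$. Here $u\colon S\to\R$ is $H$--invariant, and $q$ is a quadratic form that is invariant under the linear parts of $H$ and positive definite on the span of the translation vectors in $H$. Then the cells of $g$ form a locally finite, $H$--invariant, face-to-face tiling of $Y(S)$ by finitely many orbits of ideal polyhedra.

Furthermore, if $z,z'$ lie in a common planar contact set of $g$, and $\lambda$ is a translation vector in $H$, then
\begin{equation}\label{Eqn:Diameter}
|q(z-z',\lambda)| \leq q(\lambda).
\end{equation}
\end{lem}

\begin{proof}
For $\gamma\in H$ the function $g\circ\gamma-g$ is affine, so $H$ permutes the cells. Let $\ell \leq g$ be affine with linear part $\ell_0$, and suppose $\ell(z)=g(z)$. Then
\[
0 \leq (g-\ell)(z\pm\lambda) = q(\lambda) \pm \big( 2q(z,\lambda)-\ell_0(\lambda) \big).
\]
Comparing this with the same inequality for $z'$ gives \eqref{Eqn:Diameter}.

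Now apply \eqref{Eqn:Diameter} to $(g+a|z|^2)/(1+a)$ for $a\geq 0$. The quadratic parts lie in a compact family of forms that are positive definite on the span of the translations. In the case of a strip, the component of $z-z'$ perpendicular to $\mu$ is also bounded. Hence the finite parts of all contact sets have uniformly bounded diameter. So the cells are locally finite and fall into finitely many $H$--orbits.

Finally, $g$ is bounded below. If $\ell\leq g$ is a linear functional, its coefficient of $|z|^2$ is non-positive, so $g-\ell \geq \delta(1+|z|^2)$ outside a finite subset of $S$, for some $\delta>0$. By Lemma~\ref{Lem:Cover} the cells cover the interior of $Y(S)$. By local finiteness, the $3$--dimensional cells cover all of $Y(S)$.
\end{proof}

\begin{lem}\label{Lem:Delaunay}
Let $(S,H)$ be a cap and $\delta>0$. For all sufficiently small $\epsilon>0$, the following holds. If $S\subset X\subset\C$, and $w\colon X\to\R$ vanishes on $S$ and is at least $\delta$ on $X\smallsetminus S$, then every pyramid of $S$ is a cell of $\epsilon|z|^2+w$.
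\end{lem}

\begin{proof}
Let a Delaunay polygon of $S$ have circumcenter $c$ and circumradius $R$. If $\epsilon R^2<\delta$, then $\epsilon(|z-c|^2-R^2)+w(z)$ is non-negative on $X$ and vanishes exactly at the vertices of the polygon. Only finitely many values of $R$ occur.
\end{proof}

The next lemma is the observation of Gu\'eritaud and Schleimer \cite[Section 4.1]{GS}, without their genericity hypothesis.

\begin{lem}\label{Lem:CapExists}
If $M$ has at least two cusps, then some decomposition contains a planar cap $(S,G)$ with $S\cap\Gamma\infty=\emptyset$.
\end{lem}

\begin{proof}
Take a negative invariant height function, with value $-1$ at $\infty$ and value $-d(z)$ at each parabolic point $z\in\C$. The number $d(z)$ is proportional to the Euclidean diameter of the horoball at $z$. So for each $\eta>0$, only finitely many $G$--orbits have $d\geq\eta$. Let $d_0$ be the maximum of $d$ outside $\Gamma\infty$, and let $S$ be the set of points outside $\Gamma\infty$ that attain it.

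Multiply the heights on $\Gamma\infty$ by $\epsilon$, obtaining $-\epsilon$ at $\infty$ and $-d_\epsilon(z)$ at $z$. Up to a linear functional, this height function is $\epsilon|z|^2+(d_0-d_\epsilon)$. For small $\epsilon$, the function $d_0-d_\epsilon$ vanishes on $S$ and has a positive lower bound elsewhere that is independent of $\epsilon$. By Lemma~\ref{Lem:Delaunay}, the pyramids of $S$ are tiles of the decomposition in Theorem~\ref{Thm:EP}. Each has only one vertex in $\Gamma\infty$, so an element of $\Gamma$ taking one to another lies in $G$.
\end{proof}

Let $\QQ$ be the space of quadratic forms invariant under the linear parts of $G$. It has dimension $3$ for a torus cusp and $2$ for a Klein bottle cusp. We can now prove the key proposition.

\begin{prop}\label{Prop:AllForms}
If $M$ has at least two cusps, there is a planar cap $(S,G)$ with $S\cap\Gamma\infty=\emptyset$ and the following property. For every $q\in\QQ$ there is a $G$--invariant function $u\colon S\to\R$ such that, whenever $q+s|z|^2$ is positive definite, the tiling of $Y(S)$ by the cells of $q+s|z|^2+u$ is part of a decomposition of $M$.
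\end{prop}

\begin{proof}
Among all decompositions and caps as in Lemma~\ref{Lem:CapExists}, choose one that minimizes $m=|S/G|$. Refine it as far as possible while it still contains this cap, and call the result $\PP$. The translates of $Y(S)$ by $\Gamma/G$ have disjoint interiors. We call the tiles outside these translates \emph{outer}.

Consider triples consisting of a form $q\in\QQ$, a $G$--invariant function $u$ on $S$ modulo constants, and a class $h_P\in\HH(P)$ for each orbit of outer tiles. The function $q+u$ determines a class in $\HH(F)$ for each base $F$, and these classes are $G$--equivariant. Thus every base, and every face of an outer tile, receives one class from each side. Let $Z$ be the vector space of triples for which the two classes always agree.

Adding $s|z|^2$ to $q$ does not change the classes on the bases. So if $(q,u,(h_P))\in Z$ and $q+s|z|^2$ is positive definite, we may subdivide $Y(S)$ by $q+s|z|^2+u$ using Lemma~\ref{Lem:Sweep}, subdivide the outer tiles by the $h_P$, and extend equivariantly. The subdivisions agree on common faces and give a decomposition of $M$. It remains to show that the projection $Z\to\QQ$ is onto, which follows from two claims.

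\begin{claim}
$\dim Z\geq\dim\QQ$.
\end{claim}

Suppose there are $f \geq 1$ orbits of bases, with $k_1,\dots,k_f$ sides. Since $\chi(\C/G)=0$, we have $\sum k_i=2m+2f$, hence $\sum(k_i-3)=2m-f$. The number of equations defining $Z$ is half the sum of $\dim\HH(F)$ over the orbits of bases and the faces of the representative outer tiles. By \eqref{Eqn:Excess},
\[
\dim Z \ \geq\ \dim\QQ+(m-1)-\frac{2m-f}{2}+\sum_P e(P) \ \geq\ \dim\QQ-1+\frac f2 .
\]
As $\dim Z$ is an integer, the claim follows.

\begin{claim}
The projection $Z\to\QQ$ is injective.
\end{claim}

Let $(0,u,(h_P))\in Z$. Subdivide as above, using $\epsilon|z|^2+u$ for small $\epsilon>0$. By Lemma~\ref{Lem:Delaunay}, the new decomposition contains the cap $(S',G)$, where $S'\subset S$ is the set on which $u$ is smallest. Minimality of $m$ gives $S'=S$, so $u$ is constant. The new decomposition is then a refinement of $\PP$ containing the same cap, so it equals $\PP$. Hence every $h_P$ is zero.
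\end{proof}

\section{Manifolds with a torus cusp}\label{Sec:Torus}

This section proves Theorem~\ref{Thm:Tree}. Let $\infty$ correspond to the torus cusp $A$, so that $G$ is a lattice of translations. We proceed in three steps.
\begin{enumerate}
\item[Step 1.] Use a nearly degenerate form in Proposition~\ref{Prop:AllForms} to make all tiles at $\infty$ tetrahedra.
\item[Step 2.] Triangles impose no matching conditions, so we may now perturb the periodic part of the heights. Degenerating further removes all but one orbit of vertices.
\item[Step 3.] Triangulate the rest of $M$, and apply $2$--$3$ moves in the resulting drilled ananas.
\end{enumerate}
The first two steps use the following lemma.

\begin{lem}\label{Lem:Irrational}
Let $(S,G)$ be a planar cap. After a rotation of the coordinate $z=x+iy$, the following holds. For every $G$--invariant $u\colon S\to\R$, there are arbitrarily small $s>0$ such that each planar contact set of $y^2+s|z|^2+u$ has at most three points, all of which minimize $u$.
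\end{lem}

\begin{proof}
Four points $z_1,\dots,z_4\in S$, no three collinear, satisfy an affine dependence with nonzero coefficients $c_i$. The functional $D(q)=\sum c_iq(z_i)$ on quadratic forms is nonzero, because some quadratic polynomial vanishes at exactly three of the points. Squares of linear forms span all quadratic forms, so $D(y^2)\neq0$ for all but finitely many directions of the $x$--axis. Choose a direction that works for all of the countably many quadruples and is not parallel to a nonzero vector of $G$.

Let $S'$ be the set where $u$ is smallest, and let $z\in S\smallsetminus S'$. Set $\delta=u(z)-\min u$. Horizontal half-lines are dense in $\C/G$. So each of the four open quadrants at $z$ contains a point $z_i\in S'$ with $(y(z_i)-y(z))^2<\delta$. Write $z=\sum\lambda_iz_i$ as a convex combination. For $g=y^2+s|z|^2+u$,
\[
\sum\lambda_i\, g(z_i)-g(z)=\sum\lambda_i\Big( (y(z_i)-y(z))^2+s|z_i-z|^2 \Big)-\delta .
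\]
This is negative for small $s$, and then $z$ lies in no planar contact set. Since $S/G$ is finite, all planar contact sets lie in $S'$ once $s$ is small.

Such a contact set lies on an ellipse, so no three of its points are collinear. If it has four points, their functional satisfies $D(y^2)+sD(|z|^2)=0$. Each quadruple allows at most one such $s$, so we need only avoid a countable set of values.
\end{proof}

The third step uses the construction of Futer, Hamilton, and Hoffman \cite[Section 3]{FHH}. We give the argument in the form we need.

\begin{lem}\label{Lem:Ananas}
Suppose a geometric triangulation has a drilled ananas. Then it is the root of an infinite binary tree of distinct geometric triangulations, in which each child is obtained from its parent by a $2$--$3$ move.
\end{lem}

\begin{proof}
The cusp torus is triangulated by two congruent Euclidean triangles, which form a parallelogram across each of the three edges. Suppose the angle $\theta$ opposite an edge is acute. Then the fourth vertex of the parallelogram lies outside the circumcircle of the other three. So the two tetrahedra over the parallelogram form a strictly convex bipyramid. They are distinct in $M$, so we may perform a geometric $2$--$3$ move. It exchanges the diagonal of the parallelogram and leaves a drilled ananas.

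At least two of the three edges are opposite acute angles, which gives two moves at the root. After a move, the new edge is opposite the obtuse angle $\pi-\theta$, so both other edges are available. The one-vertex triangulations of the torus, joined by diagonal exchanges, form the tree dual to the Farey tessellation. Our sequences of moves do not backtrack in this tree, so they end at distinct triangulations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Tree}]
Take $S$ from Proposition~\ref{Prop:AllForms} and coordinates from Lemma~\ref{Lem:Irrational}. Let $u$ be the function that the proposition provides for $q=y^2$.

\emph{Step 1.} By Lemma~\ref{Lem:Irrational}, there is $s_1>0$ such that the planar contact sets of $y^2+s_1|z|^2+u$ have at most three points. They define a $G$--invariant triangulation $\tau$ of $\C$. By Proposition~\ref{Prop:AllForms}, there is a decomposition $\PP_1$ whose tiles at $\infty$ are the tetrahedra over the triangles of $\tau$. Let $Y_\tau\subset Y(S)$ be their union. Its boundary is a pleated plane made of the ideal triangles with the same vertices as the triangles of $\tau$. No vertex of $\tau$ lies in $\Gamma\infty$, so the translates of $Y_\tau$ by $\Gamma/G$ have disjoint interiors.

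\emph{Step 2.} Choose $p\in S$ minimizing $u$, and obtain $u'$ from $u$ by subtracting a small $\eta>0$ on the orbit $Gp$. Each triangle of $\tau$ is still a planar contact set of $y^2+s_1|z|^2+u'$. Indeed, there are finitely many orbits of triangles, and for each of them the inequalities at the other points of $S$ are strict, with a margin that grows quadratically.

The minimizers of $u'$ form the single orbit $Gp$. By Lemma~\ref{Lem:Irrational}, there is $0<s_2<s_1$ such that the planar contact sets of
\[
g=y^2+s_2|z|^2+u'
\]
define a triangulation of $\C$ with vertex set $Gp$. Tile $Y(S)$ by the cells of $g$, using Lemma~\ref{Lem:Sweep}. Every triangle of $\tau$ is a planar contact set of $g+(s_1-s_2)|z|^2$. Hence every ideal triangle of $\bdy Y_\tau$ is a cell of $g$. It follows that $Y_\tau$ is a union of cells of $g$, and that these do not subdivide $\bdy Y_\tau$.

Replace the tiles of $\PP_1$ in $Y_\tau$ by these cells, equivariantly. In the resulting decomposition, the tiles at $\infty$ are the tetrahedra over a triangulation of $\C/G$ with one vertex, hence with two triangles. Each has only one vertex in $\Gamma\infty$.

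\emph{Step 3.} Theorem~\ref{Thm:Ge} refines this decomposition to a geometric triangulation, which still has a drilled ananas at $A$. Let $n_0$ be its number of tetrahedra. The tree of Lemma~\ref{Lem:Ananas} has $2^n$ vertices at depth $n$, each with $n_0+n$ tetrahedra. This proves (1). A rooted binary tree becomes the trivalent tree when its root is smoothed, which proves (2).
\end{proof}

\section{Strips and Klein bottle cusps}\label{Sec:Strips}

The linear parts of a Klein bottle group preserve no degenerate form with an irrational null direction. We work with strips instead. Throughout this section, $z=x+iy$ and $\mu\in G$ is the translation by $b>0$.

\begin{define}\label{Def:Band}
A \emph{band} in a decomposition $\PP$ is a non-empty finite family of strips $(S_j,\langle\mu\rangle)$, $1\leq j\leq r$, contained in $\PP$, such that no pyramid of $S_j$ is $\Gamma$--equivalent to a pyramid of $S_k$ for $j\neq k$. Some of the $2r$ walls are grouped into \emph{pairs}, and the two walls of a pair are identified by an element of $G$. The other walls are \emph{free}. Tiles not equivalent to a pyramid of the band are \emph{outer}.

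Let $f_j$ be the number of $\langle\mu\rangle$--orbits of bases of $S_j$, and let $n_w$ be the number of $\langle\mu\rangle$--orbits of finite vertices of a wall $w$. The \emph{excess} of the band is
\[
E=\sum_{j}\frac{f_j}{2}+\sum_{P\text{ outer}}e(P)-\sum_{w\text{ free}}\frac{n_w-1}{2},
\]
where $P$ runs over representatives of the orbits.
\end{define}

A \emph{system of heights} for a band consists of a class $h_P\in\HH(P)$ for each orbit of outer tiles, and a function
\[
g_j=t_j\,xy+u_j
\]
on each $S_j$. Here $t_j\in\R$, and $u_j$ is a $\mu$--invariant function taken modulo affine functions of $y$. Note that $g_j\circ\mu-g_j$ is affine. The system is \emph{compatible} if:
\begin{enumerate}
\item[(a)] on every base and every face of an outer tile, the classes from the two sides agree;
\item[(b)] on paired walls, the functions $u_j$ agree up to a constant under the identification;
\item[(c)] on each free wall, $u_j$ is constant.
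\end{enumerate}
Condition (a) is vacuous on triangles. In particular, it says nothing about faces glued to a free wall.

\begin{lem}\label{Lem:BandCount}
The compatible systems form a vector space of dimension at least $E$.
\end{lem}

\begin{proof}
Consider one strip, with $m$ orbits of vertices, $n$ of which lie on its two walls, and with $f$ orbits of bases. It contributes $1+(m-2)=m-1$ unknowns. Euler's formula for the annulus shows that the numbers $k_i$ of sides of the bases satisfy $\sum(k_i-3)=2m-f-n$.

Charge half of the equations in (a) to each side of the face in question. Charge $(n_w-1)/2$ equations to every wall $w$. The net contribution of the strip is
\[
(m-1)-\frac{2m-f-n}{2}-\frac{n-2}{2}=\frac f2,
\]
and an outer tile contributes $e(P)$. This accounts for (a) and (b), and for half of the $n_w-1$ equations in (c) at each free wall. The other half gives the last term of $E$.
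\end{proof}

\begin{lem}\label{Lem:Shear}
Given a compatible system and $s>0$, the cells of the functions $s|z|^2+g_j$ and of the classes $h_P$ determine a decomposition $\PP_s$ of $M$. If some $t_j\neq0$, then $M$ has infinitely many geometric triangulations.

Both conclusions hold if, in place of \textup{(a)}, we only know that the two classes induce the same subdivision of the face.
\end{lem}

\begin{proof}
The form $q=s|z|^2+t_jxy$ is positive on $\mu$, so Lemma~\ref{Lem:Sweep} subdivides $Y(S_j)$. On the bases, the term $s|z|^2$ has no effect, so the subdivisions match by (a). On a wall, the heights are $sx^2+u_j$ plus an affine function of $x$. By (b), paired walls receive the same subdivision. By (c), a free wall keeps its original subdivision into triangles with a vertex at $\infty$. So we obtain a decomposition $\PP_s$.

Suppose $t_j\neq0$, and refine $\PP_s$ to a triangulation by Theorem~\ref{Thm:Ge}. Take a tetrahedron in $Y(S_j)$ with a vertex at $\infty$. Its three other vertices lie in one planar contact set, and two of them have different $y$--coordinates. Write their difference as $\Delta x+i\Delta y$. Then \eqref{Eqn:Diameter} reads
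\[
\Big|\Delta x+\frac{t_j\,\Delta y}{2s}\Big|\leq b .
\]
The function $y$ takes finitely many values on $S_j$, so $|\Delta y|$ has a positive lower bound independent of $s$. Thus $|\Delta x|\to\infty$ as $s\to0$. In any one triangulation, the Euclidean triangles under the tetrahedra at $\infty$ have bounded size. So infinitely many triangulations occur.
\end{proof}

\begin{prop}\label{Prop:Band}
Suppose some decomposition of $M$ has a band, and $M$ has only finitely many geometric triangulations. Then some decomposition has a band with the same free walls and with $E\leq0$.
\end{prop}

\begin{proof}
For a band, let $N$ be the total number of $\langle\mu\rangle$--orbits of vertices in its strips, counting those on paired walls once. Then $r\leq 2N$. Among all bands with the given free walls, choose one with $N$ minimal, and then with $r$ maximal. Refine its decomposition $\PP$ as far as possible while keeping the band.

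Suppose $E>0$. Lemma~\ref{Lem:BandCount} gives a nonzero compatible system, and Lemma~\ref{Lem:Shear} forces $t_j=0$ for all $j$. Consider the lower boundary of the convex hull of the finite set
\[
\{(y(z),u_j(z)) : z\in S_j\}\subset\R^2 .
\]
For each of its maximal segments, the points of $S_j$ mapping to that segment form a strip. Let $\varphi(y)$ be the affine function whose graph contains the segment. Applying Lemma~\ref{Lem:Delaunay} to $u_j-\varphi$ shows that $\PP_s$ contains this strip for small $s$.

These new strips form a band in $\PP_s$. Consecutive strips inside $S_j$ share a wall, and we pair its two copies. On an old wall, the surviving vertices are those that minimize $u_j$ along it. By (b), old pairs of walls give new pairs. By (c), the free walls are unchanged.

If some $u_j$ is not an affine function of $y$, then either $N$ has decreased, or $N$ is unchanged and $r$ has increased. Both are impossible. So every $u_j$ is affine in $y$, and some $h_P$ is nonzero. But then $\PP_s$ is a proper refinement of $\PP$ with the same band, a contradiction.
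\end{proof}

\begin{cor}\label{Cor:Band}
If some decomposition of $M$ has a band with $n_w=1$ for every free wall $w$, then $M$ has infinitely many geometric triangulations.
\end{cor}

\begin{proof}
Every band with these free walls has $E\geq\sum f_j/2>0$.
\end{proof}

For instance, the two regular tetrahedra of the figure--$8$ knot complement form such a band, with $\mu$ the meridian. This recovers the theorem of Dadd and Duan \cite{DD}.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By Theorem~\ref{Thm:Tree}, we may assume that the cusp at $\infty$ is a Klein bottle. Choose coordinates in which $G$ is generated by $\mu(x,y)=(x+b,y)$ and $\sigma(x,y)=(-x,y+a)$. Then $y^2\in\QQ$. Let $S$ and $u$ be given by Proposition~\ref{Prop:AllForms} for $q=y^2$.

The points $(y(z),\,y(z)^2+u(z))$, for $z\in S$, form a closed discrete subset of $\R^2$ within bounded vertical distance of a parabola. The lower boundary of their convex hull is a union of bounded segments, which fall into finitely many $G$--orbits. The points of $S$ mapping to a maximal segment form a strip, whose stabilizer in $G$ is $\langle\mu\rangle$. If the segment lies on the graph of an affine function $\varphi$, then $y^2+u-\varphi(y)$ vanishes on the strip and has a positive lower bound on the rest of $S$.

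By Lemma~\ref{Lem:Delaunay}, for small $s$ the pyramids of all these strips are cells of $y^2+s|z|^2+u$. By Proposition~\ref{Prop:AllForms}, they are tiles of a decomposition, and each has only one vertex in $\Gamma\infty$. The convex hulls of the strips tile the plane. So representatives of their $G$--orbits form a band in which every wall is paired, and Corollary~\ref{Cor:Band} applies.
\end{proof}

\section{Thrice-punctured spheres}\label{Sec:Pants}

This section proves Theorem~\ref{Thm:Pants}. By Theorem~\ref{Thm:Main}, we may assume that $M$ has one cusp. Let $\Sigma\subset M$ be the thrice-punctured sphere. It is two-sided, since $M$ is orientable. The plan is as follows.
\begin{enumerate}
\item[Step 1.] Cut along $\Sigma$, which divides the cusp into three annuli, and carry out the convex hull construction with one annulus made small.
\item[Step 2.] Check that the two sides of $\Sigma$ match, and that the small annulus carries a band.
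\item[Step 3.] Apply Proposition~\ref{Prop:Band}, and treat the one case of non-positive excess by hand.
\end{enumerate}

The preimage $\widetilde\Sigma\subset\Hth$ is a disjoint union of planes. The standard triangulation of $\Sigma$, with one edge joining each pair of punctures, lifts to a triangulation of each plane. The planes cut $\Hth$ into closed convex \emph{chambers}. For a chamber $W$, let $\Gamma_W$ be its stabilizer, and let $X_W$ be the set of parabolic fixed points in its closure.

Step 1 needs the following variant of Theorem~\ref{Thm:EP}. Convex hull constructions in infinite volume are studied in \cite{AS}; we give a direct proof for our case.

\begin{lem}\label{Lem:Hull}
Let $h$ be a negative $\Gamma_W$--invariant height function on $X_W$. Then its cells form a locally finite, face-to-face tiling of $W$ by finitely many $\Gamma_W$--orbits of ideal polyhedra.
\end{lem}

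\begin{proof}
Let $\VV$ be the set of light-like vectors on which $h=-1$. It is closed and discrete in $\R^{3,1}$, so $h$ is bounded below by a linear functional. Define $\Phi$ as in Lemma~\ref{Lem:Cover}, and write $|\xi|=\sqrt{-\langle\xi,\xi\rangle}$. We first show that there is $c>0$ with
\begin{equation}\label{Eqn:PhiBound}
\Phi(\xi)\leq-c\,|\xi| \quad\text{on the cone over } W .
\end{equation}

Every point of $W$ has a neighborhood in $W$ that lies in the convex hull of finitely many points of $X_W$. For a boundary point, use finitely many triangles of its boundary plane and one further vertex off that plane. For an interior point, note that every open subset of $\bdy\Hth$ contains the boundary of a plane of $\widetilde\Sigma$. So a dense set of rays from the point meet $\bdy W$, and the point is interior to the convex hull of finitely many boundary triangles.

An inequality of the form \eqref{Eqn:PhiBound} holds on any cone generated by finitely many vectors of $\VV$. By cocompactness, it holds uniformly on the part of $W$ outside small horoballs. A point of $W$ inside the horoball at $v\in\VV$ is represented by $\xi+tv$, where $t\geq0$ and $\xi\in W$ is a unit vector on the horosphere. Here $\Phi(\xi+tv)\leq-c-t$, while $|\xi+tv|^2=1+2t|\langle\xi,v\rangle|$ and $|\langle\xi,v\rangle|$ is bounded. This proves \eqref{Eqn:PhiBound}, after decreasing $c$.

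Let $\ell$ support $\Phi$ at an interior point $\xi$ of $W$. If $\zeta$ is a nonzero light-like vector representing a point of the closure of $X_W$, then $\ell(\xi+t\zeta)\leq-c|\xi+t\zeta|\to-\infty$ as $t \to \infty$. So $\ell(\zeta)<0$. By compactness, $\ell(v)\leq-c'\|v\|$ on $\VV$ for some $c'>0$. Thus Lemma~\ref{Lem:Cover} applies, and $\xi$ lies in a cell.

If $v,v'\in\VV$ are distinct members of the contact set of any functional $\ell \leq h$, then
\[
-2=\ell(v+v')\leq\Phi(v+v')\leq-c\,|v+v'| .
\]
So $|\langle v,v'\rangle|$ is bounded, which leaves finitely many $\Gamma_W$--orbits of such pairs. Any further member $v''$ of the contact set has bounded inner product with the time-like vector $v+v'$, which leaves finitely many choices. Hence there are finitely many orbits of cells, each with finitely many vertices. As these vertices are parabolic fixed points, the cells are locally finite. They therefore cover $\bdy W$ as well.
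\end{proof}

\begin{lem}\label{Lem:PantsBand}
Some decomposition of $M$ has a band with exactly two free walls. Each free wall lies in $\widetilde\Sigma$, and its finite vertices are equally spaced, with $n_w=2$.
\end{lem}

\begin{proof}
The surface $\Sigma$ meets a cusp torus in three parallel closed geodesics of equal length, which cut the torus into three annuli. Of their six ends, three lie on the positive side of $\Sigma$. Since three is odd, some annulus $A$ has one end on each side.

Fix a $\Gamma$--orbit $V$ of light-like vectors representing the parabolic fixed points. A chamber $W$ and a point of $X_W$ determine one of the three annuli. Call the point \emph{light} for $W$ if this annulus is $A$, and \emph{heavy} otherwise. For small $\epsilon>0$, give the corresponding vector of $V$ height $-\epsilon$ if it is light and $-1$ if it is heavy. Tile every chamber using Lemma~\ref{Lem:Hull}.

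\emph{The tilings match along $\widetilde\Sigma$.} Let $v_1,v_2,v_3\in V$ span a triangle of the standard triangulation, and let $v_3'\in V$ be the opposite vertex across the edge $v_1v_2$. The three horocycles of $\Sigma$ have equal length, so the products $\langle v_i,v_j\rangle$ for $i \neq j$ are all equal, and
\[
v_3+v_3'=2v_1+2v_2 .
\]
The vectors $v_3$ and $v_3'$ belong to the same puncture. So the piecewise linear interpolation of $h$ is strictly convex across the edge exactly when $h(v_3)>h(v_1)+h(v_2)$. From either side of $\Sigma$, the three punctures have heights $-1,-1,-\epsilon$ in some order, and all three inequalities hold. The interpolation is therefore convex, and both sides induce the standard triangulation. We obtain a decomposition of $M$.

\emph{There is a band over $A$.} Choose a chamber $W$ for which $\infty$ is light. The finite points of $X_W$ lie in a closed region $B$ between two parallel lines, which we take to be horizontal. Its stabilizer in $G$ is generated by a translation $\mu$. Let $d(z)>0$ be such that the height function equal to $-1$ on $V$ has the value $-d(z)$ at $z$. As in Lemma~\ref{Lem:CapExists}, only finitely many $\langle\mu\rangle$--orbits in $B$ have $d$ above any given positive number.

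On each boundary line of $B$, the horoballs form the Ford circle pattern. The maximum of $d$ on that line is attained exactly at the neighbors of $\infty$ in the standard triangulation. These are equally spaced and form two $\langle\mu\rangle$--orbits. They belong to the other two punctures, so they are heavy.

Consider the least concave function of $y$ whose graph lies above the points $(y(z),d(z))$, for heavy $z\in B$. It has a positive lower bound on $B$, so its graph has finitely many maximal segments. The heavy points mapping to the $j$th segment form a strip $S_j$. Let $\varphi_j$ be the affine function extending that segment.

Set $d_\epsilon=d$ at heavy points and $d_\epsilon=\epsilon d$ at light points. Up to a linear functional, the heights on $X_W$ are $c\epsilon|z|^2+(\varphi_j(y)-d_\epsilon)$, for a constant $c>0$. For small $\epsilon$, the term in parentheses vanishes on $S_j$ and has a positive lower bound elsewhere that is independent of $\epsilon$. By Lemma~\ref{Lem:Delaunay}, the pyramids of $S_j$ are tiles.

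Each of these pyramids has exactly one light vertex. An element of $\Gamma$ taking one to another therefore preserves $W$ and fixes $\infty$, so it lies in $\langle\mu\rangle$. Thus the $S_j$ form a band. We pair the walls shared by consecutive strips, and leave the two walls over $\bdy B$ free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Pants}]
Suppose $M$ has only finitely many geometric triangulations. By Lemma~\ref{Lem:PantsBand} and Proposition~\ref{Prop:Band}, there is a band with two free walls as in the lemma and with
\[
E=\sum_j\frac{f_j}{2}+\sum_Pe(P)-1\leq0 .
\]
A Delaunay polygon has at most one side on any line, so a strip with a free wall has $f_j\geq2$. Hence there is a single strip, it has two orbits of bases, and all outer tiles are tetrahedra.

Suppose the strip has $i$ orbits of vertices off its walls. By Euler's formula, its two polygons have $8+2i$ corners in total. There are at least two corners at each of the four wall vertices and at least three at each other vertex, so $i=0$. Each polygon is thus an inscribed quadrilateral with two horizontal sides of equal length. The two polygons are therefore rectangles $R_1$ and $R_2$ that differ by a horizontal translation.

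The corresponding bases cannot be glued to tetrahedra, so some $\gamma\in\Gamma$ glues one to the other. Since $M$ is orientable, $\gamma$ reverses the cyclic order of the vertices. Identifying $R_2$ with $R_1$ by the translation, we see that $\gamma$ either takes horizontal sides to horizontal sides, or preserves each diagonal.

In the first case, two pyramids meet along their bases, and their lateral faces at a common horizontal edge both lie in $\widetilde\Sigma$. As $\Sigma$ is embedded, these faces lie in one plane, so the two dihedral angles at that edge sum to $\pi$. But a pyramid with apex $\infty$ over a rectangle has acute dihedral angles along its base. So this case does not occur.

Hence $\gamma$ preserves each diagonal. The function $xy$ subdivides $R_1$ and $R_2$ along parallel diagonals, and $\gamma$ matches them. Now Lemma~\ref{Lem:Shear}, with $t_1=1$ and $u_1=0$, gives infinitely many geometric triangulations. This contradiction completes the proof.
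\end{proof}

\begin{rem}\label{Rem:OneCusp}
No decomposition of a one-cusped manifold contains a planar cap. If it did, moving a base vertex of a pyramid to $\infty$ would take that pyramid to another one by an element outside $G$. So Proposition~\ref{Prop:AllForms} has no direct one-cusped analogue. Bands do occur in one-cusped manifolds, as Lemma~\ref{Lem:PantsBand} and the figure--$8$ knot complement show, but we know no reason for them to exist in general. In particular, we do not know whether the figure--$8$ sister, which Dadd and Duan \cite{DD} left open, or the Gieseking manifold has infinitely many geometric triangulations.
\end{rem}

\end{document}
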